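\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\step}[2]{\smallskip\noindent{\bf \# Step (#1): #2}}

\begin{document}

\title[Go or Grow colonies with oxygen in every dimension]{Front Location for Go or Grow Colonies with Diffusing Oxygen in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a cell colony in $\R^d$ that consumes diffusing oxygen. Its cells divide where oxygen is plentiful and migrate where it is scarce. These systems have no comparison principle. For arbitrary compactly supported data, we show that the invaded region stays within bounded distance of a ball of radius $c_*t-\kappa\log t$, and we compute $c_*$ and $\kappa$ in the pulled, pushmi-pullyu, and pushed regimes. For a Keller--Segel model with oxygen-dependent motility, this holds for all parameters. For migration by a drift, it holds for every steering rule in the pulled regime and for outward polarization in the other two. Neither constant depends on the rule that triggers migration, and the pushed delays exceed the classical curvature delay.
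\end{abstract}

\maketitle

\section{Introduction}

\subsection{The models and their context}

\subsubsection{The models}
We consider a density of cells $\rho(t,x)$ on $\R^d$, $d\geq1$. At each point, a fraction $\alpha(t,x)\in[0,1]$ of the cells is in a migratory \textit{go} state. The rest are in a \textit{grow} state and divide at unit rate. Migration has strength $\chi>0$ and takes one of two forms. In the \emph{kinesis model}, migrating cells are more motile:
\begin{equation}\label{e.K}
\rho_t=\Delta\big((1+\chi^2\alpha)\rho\big)+(1-\alpha)\rho.
\end{equation}
In the \emph{taxis model}, they drift along a measurable vector field $\nu(t,x)$ with $|\nu|\leq1$:
\begin{equation}\label{e.T}
\rho_t+\chi\nabla\cdot(\alpha\nu\rho)=\Delta\rho+(1-\alpha)\rho.
\end{equation}
The state of a cell is set by the oxygen concentration $N$. For constants $D>0$ and $0<\theta_0\leq\theta_1<1$,
\begin{equation}\label{e.N}
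N_t=D\Delta N-\rho N,\qquad \alpha=1\ \text{ a.e. on }\{N<\theta_0\},\qquad \alpha=0\ \text{ a.e. on }\{N>\theta_1\}.
\end{equation}
Nothing is assumed between the thresholds, so both sharp and gradual switches are allowed. Throughout, $\rho_{\rm in}\geq0$ is bounded, compactly supported, and nontrivial, and $N_{\rm in}\in[0,1]$ equals $1$ outside a compact set. By a solution we mean a distributional solution with $0\leq N\leq1$ and $0\leq\rho\in (L^1\cap L^2)((0,T)\times\R^d)$ for all $T$. Global solutions are constructed in Proposition~\ref{p.exist}.

We follow the invasion through the local mass
\[
\av\rho:=\eta*\rho,\qquad \eta(x):=(1-|x|^2)_+^3,
\]
and through the region in which migration has been triggered by time $t$,
\[
\Omega_t:=\operatorname{ess\,supp}\int_0^t\alpha(s,\cdot)\,ds .
\]

\subsubsection{The biological motivation}
A colony of \textit{Dictyostelium discoideum} placed under a coverglass depletes its oxygen and then expands as a ring at constant speed \cite{CE}. The cells respond to low oxygen both by directed motion (aerotaxis) and by increased motility (aerokinesis). The go or grow model of \cite{CE,Dem} is \eqref{e.T}--\eqref{e.N} with $d=1$, a sharp switch, and $\nu=\nabla N/|\nabla N|$. Demircigil and Henderson \cite{DH} located the front for two one-dimensional simplifications of it. There the drift always points to the right, and the oxygen is replaced by the density or by the mass ahead of a cell. The analogue of that drift for a colony in $\R^d$ is the outward polarization $\nu=x/|x|$.

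The kinesis model involves no prescribed direction. If $\alpha=a(N)$ with $a$ smooth and nonincreasing, then
\[
\Delta\big((1+\chi^2a(N))\rho\big)=\nabla\cdot\big((1+\chi^2a(N))\nabla\rho-\chi^2|a'(N)|\,\rho\nabla N\big).
\]
Thus \eqref{e.K} is a Keller--Segel model \cite{KS} in which cells climb the oxygen gradient that they create. An oxygen-dependent trade-off between motility and division is also the original meaning of ``go or grow'' in models of glioma \cite{Hat,Alf,TCSH}.

\subsubsection{A broader class of switching rules}
Let
\[
c_*:=2\quad\text{if }\chi\leq1,\qquad c_*:=\chi+\frac1\chi\quad\text{if }\chi>1 .
\]
The oxygen enters our analysis only through two properties of $\alpha$.
\begin{itemize}
\item[(H1)] \emph{Division saturates:} $\displaystyle\sup_{t\geq0,\,x\in\R^d}\int_t^{t+1}\!\!\int_{B_1(x)}(1-\alpha)\rho<\infty$.
\item[(H2)] \emph{No switching occurs far ahead of the cells:} let $y=|x|-c_*t+\kappa'\log(1+t)$ with any $\kappa'\geq0$. If $\av\rho\leq Ce^{-\mu y}$ on $\{y\geq C\}$ for some $C,\mu>0$, then $\alpha=0$ a.e. on $\{y\geq L\}$ for some $L$.
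\end{itemize}
We show in Proposition~\ref{p.oxygen} that \eqref{e.N} implies both. In the taxis model they also hold for $\alpha=\mathbf 1_{\{\rho\geq1\}}$ and for $\alpha=\mathbf 1_{\{P\geq1\}}$, where $P(t,x)=\int_{|x|}^\infty\rho(t,sx/|x|)\,ds$. These are the two rules of \cite{DH}. For them, (H1) is immediate and (H2) follows from \eqref{e.harnack} below.

\subsubsection{Pushed, pulled, and pushmi-pullyu fronts}
In one dimension, $c_*$ is the minimal speed of the traveling waves of \cite{CE,Dem,DH}. The fronts of \cite{DH} lag behind $c_*t$ by $\frac32\log t$ when $\chi<1$ (pulled), by $\frac12\log t$ when $\chi=1$ (pushmi-pullyu), and by a bounded amount when $\chi>1$ (pushed). The first delay is Bramson's \cite{Br}; for the second see \cite{AHR,Gi}. For scalar reaction-diffusion equations in $\R^d$, curvature adds $\frac{d-1}{c_*}\log t$ to the delay. This is due to G\"artner \cite{Ga} for Fisher-KPP fronts and to Uchiyama \cite{Uc} for bistable ones. We shall see that pushed go or grow fronts do not follow this rule.

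\subsection{Main Results}
Define $m(t):=c_*t-\kappa\log t$, where $\kappa$ is given by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{||c|c|c|c||}
\hline
 & pulled: $\chi<1$ & pushmi-pullyu: $\chi=1$ & pushed: $\chi>1$\\
\hline\hline
kinesis \eqref{e.K} & $(d+2)/2$ & $d/2$ & $(d-1)\chi/2$\\
\hline
taxis \eqref{e.T} & $(d+2)/2$ & $d/2$ & $(d-1)\chi^2/c_*$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}[Front asymptotics]\label{t.main}
Let $d\geq1$ and $\chi>0$, and let $\rho$ solve \eqref{e.K} or \eqref{e.T}. In the case of \eqref{e.T} with $\chi\geq1$, assume that $\nu=x/|x|$. Suppose that $\alpha$ obeys \eqref{e.N} or, more generally, {\rm(H1)} and {\rm(H2)}. Then there is $C$ such that, for all $t\geq C$:
\begin{enumerate}
\item[(i)] the Hausdorff distance between $\Omega_t$ and the ball $B_{m(t)}(0)$ is at most $C$;
\item[(ii)] $\av\rho(t,x)\geq1/C$ when $|x|=m(t)$, and $\av\rho(t,x)\leq Ce^{-(|x|-m(t))/C}$ when $|x|\geq m(t)$.
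\end{enumerate}
\end{theorem}

No symmetry, monotonicity, steepness, or smallness is required of the data, and $D$, $\theta_0$, $\theta_1$ are unrestricted. For $d\geq2$, both pushed values of $\kappa$ exceed $(d-1)/c_*$. They grow linearly as $\chi\to\infty$, whereas $(d-1)/c_*$ tends to zero. The two mechanisms have the same speed, and the logarithmic term distinguishes them.

Our second result gives further information in the pushed regime. Let $G$ be the Green function of $1-\chi^2\Delta$ on $\R^d$.

\begin{theorem}\label{t.pushed}
Let $\chi>1$ and assume {\rm(H1)} and {\rm(H2)}.
\begin{enumerate}
\item[(i)] In the kinesis model, for a.e. $x\in\R^d$,
\begin{equation}\label{e.exact}
\int_0^\infty e^{-(1+\chi^{-2})t}\big(\chi^{-2}+\alpha(t,x)\big)\rho(t,x)\,dt=G*\rho_{\rm in}(x).
\end{equation}
\item[(ii)] In the taxis model with an arbitrary field $\nu$, for all $t\geq1$,
\[
\int\rho(t,x)\,e^{(|x|-m(t))/\chi}\,dx\leq Ct^{d-1}.
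\]
\end{enumerate}
\end{theorem}

The left side of \eqref{e.exact} records when the front passes $x$. Since $G*\rho_{\rm in}(r\omega)\sim G(r\omega)\int e^{x\cdot\omega/\chi}\rho_{\rm in}\,dx$ as $r\to\infty$, its dependence on the direction $\omega$ is explicit. Part (ii) says that no steering rule beats $m(t)$ on average over directions.

Two questions are not settled here. First, for the taxis model with $\nu=\nabla N/|\nabla N|$, we locate the front only when $\chi<1$. For $\chi\geq1$ we have the upper bounds of Theorem~\ref{t.pushed}(ii) and Lemma~\ref{l.rough}, but no matching lower bound. Second, we do not prove convergence of the profile to a traveling wave.

The proofs use neither traveling waves nor a nonlinear comparison principle. The main tool is a convolution $U$ of $\rho$, with a kernel chosen so that the gain from migration never exceeds the loss from not dividing. For every $\alpha$, $U$ is a subsolution of $u_t=\Delta u+u$. By (H1), it satisfies a second inequality that controls it behind the front. Both have constant coefficients, so we can use barriers on $U$. This settles every case except the taxis model with $\chi\geq1$. There, we take an exponential moment along each ray. As a function of the direction, it nearly solves a heat equation on the sphere, and we control it down to the angular scale $1/t$.

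\subsection{Connection With Earlier Work}
The closest result is \cite{DH}, from which we take the use of exponential moments. It treats scalar equations on the line with steep data, as do \cite{AHR,Pa}. For the oxygen system on the line, Demircigil \cite{Dem} proved local well-posedness, classified the traveling waves, and studied speed selection. For chemotaxis with consumption and logistic growth in $\R^d$, Hassan, Shen, and Zhang \cite{HSZ} bounded the spreading speed and gave conditions under which it is the Fisher-KPP speed. We are not aware of an earlier result that locates a pushed front of a chemotaxis-consumption system in several dimensions for general data.

Several of our tools have precedents. The variable $G*\rho$ and its pointwise evolution identity come from the work of Fujie and Jiang \cite{FJ} on global existence with signal-dependent motility. Berestycki, Penington, and Tough \cite{BPT} use a one-dimensional transformation in the same spirit to remove the parameter $\chi$ from a free boundary problem. Identity \eqref{e.exact} is a multidimensional, pointwise relative of the exact relation of Berestycki, Brunet, and Derrida \cite{BBD}. Our barriers ahead of the front follow the moving Dirichlet boundary method of Hamel, Nolen, Roquejoffre, and Ryzhik \cite{HNRR}. Gluing such a barrier to a second one behind the front appears in \cite{Gi,DH}.

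\subsection{Organization of the paper}
Section~\ref{s.U} introduces $U$ and reduces Theorem~\ref{t.main} to two estimates. Section~\ref{s.oxygen} constructs solutions and verifies (H1) and (H2) for the oxygen; the later sections assume only these two hypotheses. Section~\ref{s.moment} develops the moments along rays. Sections~\ref{s.pushed}, \ref{s.pp}, and~\ref{s.pulled} treat the pushed, pushmi-pullyu, and pulled cases.

\subsection{Notation}
Constants $C$ may depend on the solution and on fixed parameters, but never on $t$, $T$, $x$, or a direction. We write $f\asymp g$ if $g/C\leq f\leq Cg$. We set
\[
c=c_*,\qquad \beta=1/\max\{1,\chi\},\qquad r=|x|,\qquad \omega=x/|x|,
\]
so that $c=\beta+1/\beta$. We use two moving coordinates:
\[
z=r-ct\qquad\text{and}\qquad y=r-R(t),\quad\text{where } R(t)=c\tau-\kappa\log\tau,\quad\tau=t+t_0.
\]
The constant $t_0$ is large, so that $R\geq\tau$ and $\dot R$ is as close to $c$ as needed. Changing $t_0$ changes $y$ by a bounded amount, and $R-m$ is bounded for $t\geq1$.

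\section{The Averaged Density $U$}\label{s.U}

\subsection{The local mass}
The weak form of both models is
\begin{equation}\label{e.dual}
\frac{d}{dt}\int\rho\psi=\int\rho\,(\psi_t+\cA\psi),
\end{equation}
where $\cA=(1+\chi^2\alpha)\Delta+1-\alpha$ for \eqref{e.K}, and $\cA=\Delta+\chi\alpha\nu\cdot\nabla+1-\alpha$ for \eqref{e.T}. We use the version of $\rho(t)$ that is weakly continuous in $t$ as a measure. Testing with bounded approximations of $e^{a\sqrt{1+r^2}}$ and applying Gr\"onwall's inequality shows that all exponential moments of $\rho$ are locally bounded in time. Hence \eqref{e.dual} holds for test functions of exponential growth.

On an open set where $\alpha=0$, $\rho$ is a smooth solution of
\begin{equation}\label{e.lin}
u_t=\Delta u+u.
\end{equation}
In the taxis model, $\rho_t-\Delta\rho\in L^2_{\rm loc}H^{-1}$, so $\rho$ is an energy solution of a linear equation in divergence form with bounded coefficients. By \cite{Ar,AS}, it is continuous and positive for $t>0$, and
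\begin{equation}\label{e.harnack}
\rho(t,x)\leq C\rho(t+1,x')\ \text{ for }t\geq1,\ |x-x'|\leq1,\qquad \rho(t,x)\leq Ce^{-r^2/C}\ \text{ for }t\leq1.
\end{equation}
In that model, bounds on $\rho$ and on $\av\rho$ are therefore interchangeable. The following substitute for the Harnack inequality holds in both models.

\begin{lemma}\label{l.transport}
For $0\leq s<t$ and $x,x'\in\R^d$,
\[
\av\rho(t,x)\geq\exp\Big(-C(t-s)-C\frac{|x-x'|^2}{t-s}\Big)\av\rho(s,x').
\]
\end{lemma}
\begin{proof}
Let $\psi$ be the translate of $\eta$ whose center moves from $x'$ to $x$ with velocity $v=(x-x')/(t-s)$. Write $\psi=q^3$. Then $|\nabla\psi|\leq6q^2$ and $\Delta\psi=24q-(24+6d)q^2$. Hence
\[
\psi_t+\cA\psi\geq24q-C(1+|v|)q^2\geq-C(1+|v|^2)\psi,
\]
and we conclude by \eqref{e.dual}.
\end{proof}

\subsection{Two differential inequalities}
In the kinesis model, let $V=G*\rho$, so that $\chi^2\Delta V=V-\rho$. Equation \eqref{e.K} reads $\rho_t=\Delta\rho+\rho-(1-\chi^2\Delta)(\alpha\rho)$. Convolving with $G$ gives three expressions for $V_t$:
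\begin{equation}\label{e.V}
V_t=\Delta V+V-\alpha\rho=(1+\chi^2)\Delta V+(1-\alpha)\rho=(1+\chi^{-2})V-(\chi^{-2}+\alpha)\rho.
\end{equation}

Fix $\mu\in(0,\beta)$. We define a kernel $k$ and an operator $\cQ$ for each model. For kinesis,
\begin{equation}\label{e.kK}
k:=G*\eta\asymp(1+r)^{-\frac{d-1}2}e^{-r/\chi},\qquad \cQ:=\partial_t-(1+\chi^2)\Delta.
\end{equation}
The asymptotics are those of $G$, and they also give $G*\rho_{\rm in}\asymp e^\Delta G\asymp k$. For taxis,
\begin{equation}\label{e.kT}
k:=e^{-\gamma\sqrt{1+r^2}},\qquad\cQ:=\partial_t-\Delta-\chi\gamma,\qquad\text{where }\ \mu<\gamma<\mu(c-\mu)/\chi.
\end{equation}
Such a $\gamma$ exists because $c-\mu>1/\beta\geq\chi$. Note that $\chi\gamma<\mu(c-\mu)<1$. In both cases, set
\[
U(t,x):=\int_t^{t+1}k*\rho(s,x)\,ds.
\]
This function is $C^1$ in $t$ and $C^2$ in $x$. By Lemma~\ref{l.transport}, $\av\rho\leq CU$. By the exponential moment bounds, $U/k$ is bounded on bounded time intervals.

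\begin{lemma}\label{l.U}
Let $F=\int_t^{t+1}\eta*((1-\alpha)\rho)\,ds$ for kinesis and $F=\int_t^{t+1}k*((1-\alpha)\rho)\,ds$ for taxis. Then
\begin{equation}\label{e.U}
U_t\leq\Delta U+U\qquad\text{and}\qquad\cQ U\leq F.
\end{equation}
Under {\rm(H1)}, $F$ is bounded. Moreover, if $t_0$ is large, then
\begin{equation}\label{e.back}
\cQ e^{-\mu y}\geq e^{-\mu y}/C
\end{equation}
pointwise for $x\neq0$ and in the sense of distributions on $\R^d$.
\end{lemma}
\begin{proof}
For kinesis, \eqref{e.U} follows by averaging the first two identities in \eqref{e.V}. For taxis, $|\nabla k|\leq\gamma k$ gives $U_t-\Delta U\leq\chi\gamma(U-F)+F$, and we use $0\leq F\leq U$ and $\chi\gamma<1$. The bound on $F$ follows by summing (H1) over unit balls. For \eqref{e.back}, note that $\Delta e^{-\mu r}\leq\mu^2e^{-\mu r}$. It remains to observe that $\mu c>(1+\chi^2)\mu^2$, since $c\geq(1+\chi^2)\beta$, and that $\mu c>\mu^2+\chi\gamma$.
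\end{proof}

As a first application, a bound ahead of the front extends to the region behind it.

\begin{lemma}\label{l.behind}
Assume {\rm(H1)}, and let $0<\mu<\beta$. If $\av\rho\leq Ce^{-\mu y}$ on $\{y\geq C\}$, then $\av\rho\leq C'e^{-\mu y}$ everywhere. The same is true with any $\kappa'\geq0$ in place of $\kappa$ in the definition of $y$.
\end{lemma}
\begin{proof}
The hypothesis and (H1) give $\int_t^{t+1}\av{(1-\alpha)\rho}\,ds\leq Ce^{-\mu y}$ everywhere. Hence $F\leq Ce^{-\mu y}$; for taxis we use $k\leq Ck*\eta$ and $\gamma>\mu$. Also $U(0,\cdot)\leq Ck\leq Ce^{-\mu r}$. By \eqref{e.U}, \eqref{e.back}, and the maximum principle for $\cQ$, we get $U\leq Ce^{-\mu y}$.
\end{proof}

\subsection{Reduction to an upper and a lower bound}
In each regime, we prove that, for some $\mu>0$,
\begin{equation}\label{e.upper}
\av\rho\leq Ce^{-\mu y}\quad\text{on }\{y\geq C\},
\end{equation}
and that, for all large $T$ and all $\omega\in\Sph$,
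\begin{equation}\label{e.lower}
\sup\big\{\av\rho(t,x):\ |t-T|+|x-R(T)\omega|\leq C\big\}\geq1/C.
\end{equation}

\begin{proposition}\label{p.reduce}
Under {\rm(H1)} and {\rm(H2)}, the bounds \eqref{e.upper} and \eqref{e.lower} imply the conclusions of Theorem~\ref{t.main}.
\end{proposition}
\begin{proof}
The upper bound in (ii) follows from Lemma~\ref{l.behind}, after decreasing $\mu$. The lower bound follows from \eqref{e.lower} with $T=t-C-1$ and Lemma~\ref{l.transport}. By (H2), $\Omega_t\subset B_{m(t)+C}$.

It remains to show that every point of $B_{m(t)}$ is close to $\Omega_t$. Let $a>1$ be the radius of the ball whose principal Dirichlet eigenvalue is $1/2$. Let $s$ be large and $|x|=m(s)$, and suppose that $\alpha=0$ a.e. on $(s,s+\ell)\times B_{a+1}(x)$ with $\ell\geq1$. If $\phi$ is the principal eigenfunction of $B_a(x)$, then \eqref{e.lin} and (ii) give
\[
\int\rho(t')\phi\geq e^{(t'-s)/2}/C\qquad\text{for }s<t'<s+\ell.
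\]
By (H1), this forces $\ell\leq C$. Thus $\Omega_{s+C}$ meets $B_{a+1}(x)$. Since $\Omega_t$ increases with $t$, and $s$ and $x$ are arbitrary, (i) follows.
\end{proof}

\section{Existence and the Switching Hypotheses}\label{s.oxygen}

\begin{proposition}\label{p.exist}
Let $a:[0,1]\to[0,1]$ be nonincreasing, with $a=1$ below $\theta_0$ and $a=0$ above $\theta_1$. Each model, coupled to \eqref{e.N}, has a global solution with $\alpha=a(N)$ a.e. on the set where $a$ is continuous at $N$. In \eqref{e.T}, one may require either that $\nu=x/|x|$ or that $\nu=\nabla N/|\nabla N|$ a.e. on $\{\nabla N\neq0\}$.
\end{proposition}
\begin{proof}
Let $\alpha^\eps$ and $\nu^\eps$ be obtained from $a(N^\eps)$ and from the desired direction field by extending them by zero to $t<0$, delaying them by time $\eps$, and mollifying at scale $\eps/2$. The resulting system is solved by successive linear problems. The mass of $\rho^\eps$ grows at most like $e^t$. Moreover, $\rho^\eps$ is bounded in $L^2((0,T)\times\R^d)$ uniformly in $\eps$. For taxis this is the usual energy estimate. For kinesis it follows from \eqref{e.V}, which gives
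\[
\frac12\frac d{dt}\int\rho^\eps V^\eps\leq(1+\chi^{-2})\int\rho^\eps V^\eps-\chi^{-2}\int(\rho^\eps)^2.
\]
Thus $N^\eps_t-D\Delta N^\eps$ is bounded in $L^2$, and along a subsequence $N^\eps$ and $\nabla N^\eps$ converge in $L^2_{\rm loc}((0,\infty)\times\R^d)$. The weak limits of $\rho^\eps$, $\alpha^\eps\rho^\eps$, and $\alpha^\eps\nu^\eps\rho^\eps$ can be written as $\rho$, $\alpha\rho$, and $\alpha\nu\rho$, with $\alpha\in[0,1]$ and $|\nu|\leq1$. On the sets in the statement, $\alpha^\eps$ and $\nu^\eps$ converge locally in measure to the required values, so $\alpha$ and $\nu$ may be taken equal to them.
\end{proof}

We do not claim uniqueness. Our results apply to every solution.

\begin{proposition}\label{p.oxygen}
In both models, \eqref{e.N} implies {\rm(H1)} and {\rm(H2)}.
\end{proposition}
\begin{proof}
\step{1}{Saturation.} Let $\zeta\geq0$ be a smooth cutoff equal to $1$ on $B_1(x)$. Since $1-\alpha\leq N/\theta_0$ and $0\leq N\leq1$, testing \eqref{e.N} with $\zeta$ gives
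\[
\theta_0\int_t^{t+1}\!\!\int(1-\alpha)\rho\zeta\leq\int_t^{t+1}\!\!\int\rho N\zeta\leq\int\big(\zeta+D|\Delta\zeta|\big).
\]
This is (H1).

\step{2}{Reduction of (H2) to a heat potential.} Let $D'=\max\{D,1+2\chi^2\}$, and assume the hypothesis of (H2). In the rest of the proof, $y$ and $R$ are defined with $\kappa'$. We decrease $\mu$ so that $\mu<\beta$ and $D'\mu\leq1/2$. By Lemma~\ref{l.behind}, $\av\rho\leq Ce^{-\mu y}$ everywhere. Write $\cH_bf=\int_0^te^{b(t-s)\Delta}f(s)\,ds$. Since $e^{bt\Delta}e^{-\mu r}\leq e^{b\mu^2t}e^{-\mu r}$ and $\dot R\geq1$, we have
\[
\cH_be^{-\mu y}\leq Ce^{-\mu y}\quad\text{for }b\leq D',\qquad\text{and}\qquad 1-N\leq Ce^{-\mu y}+\cH_D\rho.
\]
It suffices to show that $\cH_D\rho\leq Ce^{-\mu y}$, since then $N>\theta_1$ for large $y$. For taxis, this follows from \eqref{e.harnack}.

\step{3}{The kinesis model.} Here we have no pointwise bound on $\rho$, so we use $V$. It is a subsolution of \eqref{e.lin}. Hence, for $t\geq1$,
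\[
V(t)\leq e\,(e^\Delta G)*\rho(t-1)\leq CG*\av\rho(t-1)\leq Ce^{-\mu y},
\]
where we used $\mu<1/\chi$. For $t\leq1$, we have $V\leq Ck$. By \eqref{e.V} and the choice of $D'$,
\[
V_t-D'\Delta V=V-\alpha\rho+\frac{D'-1}{\chi^2}(\rho-V)\geq\rho-CV.
\]
Therefore $\cH_{D'}\rho\leq V+C\cH_{D'}V\leq Ce^{-\mu y}$. Comparing heat kernels gives $\cH_D\rho\leq(D'/D)^{d/2}\cH_{D'}\rho$, which finishes the proof.
\end{proof}

\section{Exponential Moments Along Rays and Preliminary Bounds}\label{s.moment}

This section concerns the taxis model with $\chi\geq1$, so that $\beta=1/\chi$ and $c=\chi+\beta$.

\subsection{Rough bounds}

\begin{lemma}\label{l.rough}
For any $\nu$, we have $\rho\leq Ce^{-\beta z}$, and there is $L_0\geq0$ such that $\alpha=0$ a.e. on $\{z\geq L_0\}$. Moreover, uniformly in $t\geq1$ and $\ell\in[0,\beta]$,
\begin{equation}\label{e.rough}
\rho\leq Ct^{d+1}\qquad\text{and}\qquad e^{\beta z}\rho\leq Ct^{d+1}e^{-\ell|z|+\ell^2t}.
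\end{equation}
\end{lemma}
\begin{proof}
For a unit vector $\mathbf e$, the function $\psi=e^{\beta(x\cdot\mathbf e-ct)}$ satisfies $\psi_t+\cA\psi=\alpha(\nu\cdot\mathbf e-1)\psi\leq0$. Hence $\int\rho\psi\leq C$, and \eqref{e.harnack} gives $\rho\leq Ce^{-\beta z}$. The existence of $L_0$ follows from (H2) with $\kappa'=0$.

By this bound and (H1), the total mass increases by at most $C(1+t)^d$ during $[t,t+1]$. With \eqref{e.harnack}, this gives the first inequality in \eqref{e.rough}, and hence the second one for $z\leq L_0$. On $\{z>L_0\}$, we compare $\rho$ with $Ce^{-(\beta+\ell)z+\ell^2t}$. This is a supersolution of \eqref{e.lin} because $(\beta+\ell)c+\ell^2-(\beta+\ell)^2-1=\ell(c-2\beta)\geq0$.
\end{proof}

For the rest of the section, $\nu=x/|x|$.

\begin{lemma}\label{l.roughlow}
For large $t$ and $|z|\leq1$, we have $\rho(t,x)\geq e^{-Ct^{3/4}}$.
\end{lemma}
\begin{proof}
Fix a unit vector $\mathbf e$ and a large $T$, and let $\Phi(x)=c\,x\cdot\mathbf e-\chi\sqrt{r^2+T}$. Then $\nabla\Phi=c\mathbf e-\chi q\nu$ with $q\in[0,1]$. Consequently,
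\[
|\nabla\Phi|\geq\beta,\qquad\big|\nabla\Phi+\tfrac\chi2\nu\big|\geq\beta+\tfrac\chi2,\qquad\Delta\Phi\geq-\chi dT^{-1/2}.
\]
Both $|\nabla\Phi|^2+1$ and $|\nabla\Phi|^2+\chi\nu\cdot\nabla\Phi$ are thus at least $\beta^2+1=\beta c$. It follows that $\psi=e^{\Phi-\beta ct}$ satisfies $\psi_t+\cA\psi\geq-\chi dT^{-1/2}\psi$. Hence
\[
\int\rho(T)\psi(T)\geq e^{-C\sqrt T}.
\]
On the other hand, $\psi\leq e^{\beta z-c(r-x\cdot\mathbf e)}$. By \eqref{e.rough} with $\ell=T^{-1/4}$, if $A$ is a large constant, then at least half of the integral comes from the set where
\[
T^{-1/4}|z|+c(r-x\cdot\mathbf e)\leq A\sqrt T.
\]
On this set, $|x-cT\mathbf e|\leq CT^{3/4}$ and $\psi\leq e^{CT^{3/4}}$. It therefore contains a point where $\rho(T,\cdot)\geq e^{-CT^{3/4}}$. Lemma~\ref{l.transport} and \eqref{e.harnack} now give the claim in the direction $\mathbf e$ at time $t=T+T^{3/4}$.
\end{proof}

\subsection{The angular equation}
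Fix a smooth cutoff $\zeta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For large $t$, define
\begin{equation}\label{e.p}
p(t,z,\omega):=t^{-\beta(d-1)/c}\,r^{d-1}e^{\beta z}\rho(t,r\omega)\,\zeta(t^{-9/10}z),\qquad M_\varphi(t,\omega):=\int p\,\varphi\,dz.
\end{equation}
The weights $\varphi(t,z)\geq0$ are $C^1$, and piecewise $C^2$ in $z$. All those used below satisfy $\varphi+|\varphi_z|\leq Ct(1+e^{-\beta z/2})$ on the support of $p$, with a uniform constant.

Apply \eqref{e.dual} to $\psi=t^{-\beta(d-1)/c}e^{\beta z}\zeta\varphi f(\omega)$, with $f$ smooth. The zeroth order terms involving $\alpha$ cancel because $\chi\beta=1$. We obtain, in the sense of distributions,
\begin{equation}\label{e.M}
\partial_tM_\varphi=(ct)^{-2}\Delta_\omega\big((1+\eps_1)M_\varphi\big)+\eps_2M_\varphi+\int p\,\cB\varphi\,dz+E,
\end{equation}
where
\[
\cB\varphi:=\varphi_t+\varphi_{zz}+\Big(\chi\alpha-\chi+\beta+\frac{d-1}r\Big)\varphi_z.
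\]
Here $\eps_1$ and $\eps_2$ are the averages of $(ct/r)^2-1$ and of $\beta(d-1)(\frac1r-\frac1{ct})$ with respect to $p\varphi\,dz$, and $E$ collects the terms with derivatives of $\zeta$. The size of the support and \eqref{e.rough}, with $\ell=t^{-1/10}/2$, give
\begin{equation}\label{e.errors}
|\eps_1|\leq Ct^{-1/10},\qquad|\eps_2|\leq Ct^{-11/10},\qquad|E|\leq Ce^{-t^{4/5}/5}.
\end{equation}

For $f$ on $\Sph$, let $[f]_t$ be the supremum of the averages of $|f|$ over caps of radius $1/t$. At the front, such a cap has size of order one. In particular, $\int_{B_1(x)}p\varphi\,dx'\leq C[M_\varphi]_t$ for every $x$. For $2\leq s\leq t$, set
\[
\sP_{s,t}:=e^{\sigma(s,t)\Delta_\omega},\qquad\sigma(s,t):=c^{-2}\big(s^{-1}-t^{-1}+t^{-2}\big)\geq\sigma(s,s)=(cs)^{-2}.
\]
When $d=1$, $\Delta_\omega=0$ and $[f]_t=\max|f|$. For $\sigma\leq1$, the heat kernel $K_\sigma$ of the sphere obeys the Gaussian bounds \cite{Da}
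\[
K_\sigma+\sigma|\partial_\sigma K_\sigma|\leq C\sigma^{-\frac{d-1}2}e^{-\operatorname{dist}^2/(C\sigma)},\qquad K_\sigma\geq C^{-1}\sigma^{-\frac{d-1}2}e^{-C\operatorname{dist}^2/\sigma}.
\]
Summing over caps, we find
\begin{equation}\label{e.heat}
\|\sP_{s,t}f\|_\infty+\sigma(s,t)\|\Delta_\omega\sP_{s,t}f\|_\infty\leq C[f]_s,\qquad[f]_t\leq C\big\|\sP_{t,t}|f|\big\|_\infty.
\end{equation}

\begin{lemma}\label{l.duhamel}
There is $t_1$ such that, for $t_1\leq t_2\leq t$,
\begin{equation}\label{e.duhamel}
\big\|\sP_{t,t}M_\varphi(t)-\sP_{t_2,t}M_\varphi(t_2)-J(t)\big\|_\infty\leq Ct_2^{-1/20}\sup_{t_2\leq s\leq t}[M_\varphi(s)]_s+Ce^{-t_2^{4/5}/6},
\end{equation}
where $J(t):=\int_{t_2}^t\sP_{s,t}\big(\int p\,\cB\varphi\,dz\big)\,ds$. If $J\leq J_0$ on $[t_2,T]$ for a constant $J_0\geq0$, then
\begin{equation}\label{e.supM}
\sup_{t_2\leq t\leq T}[M_\varphi(t)]_t\leq C\big([M_\varphi(t_2)]_{t_2}+J_0+e^{-t_2^{4/5}/6}\big).
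\end{equation}
Both bounds hold, with the same constants, for any solution $0\leq\rho'\leq\rho$ on $[t_2,\infty)$ of the linear equation \eqref{e.T} with the same $\alpha$.
\end{lemma}
\begin{proof}
Differentiate $\sP_{s,t}M_\varphi(s)$ in $s$, using \eqref{e.M} and $\partial_s\sigma=-(cs)^{-2}$. By \eqref{e.errors} and \eqref{e.heat}, the left side of \eqref{e.duhamel} is at most
\[
C\int_{t_2}^t\Big(\frac{s^{-1/10}}{s^2\sigma(s,t)}+s^{-11/10}\Big)[M_\varphi(s)]_s\,ds+Ce^{-t_2^{4/5}/6}.
\]
We have $c^2s^2\sigma\geq s/2$ for $s\leq t/2$, and $c^2s^2\sigma\geq(t-s+1)/4$ for $s\geq t/2$. The factor in parentheses therefore has integral at most $Ct_2^{-1/10}+Ct^{-1/10}\log t\leq Ct_2^{-1/20}$. This proves \eqref{e.duhamel}. For large $t_1$, \eqref{e.heat} lets us absorb the supremum, which gives \eqref{e.supM}. The only information used about $\rho$, beyond its equation, was the upper bound \eqref{e.rough}.
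\end{proof}

We deduce that the moment $M_1$, with weight $\varphi\equiv1$, is of order one in every direction.

\begin{proposition}\label{p.moment}
For all large $t$, we have $[M_1(t)]_t\leq C$ and $\inf_{\Sph}\sP_{t,t}M_1(t)\geq1/C$.
\end{proposition}
\begin{proof}
Since $\cB1=0$, the upper bound is \eqref{e.supM}. For the lower bound, let $\rho'$ start at time $t_2$ from the radial function $e^{-Ct_2^{3/4}}\mathbf 1_{\{|z|\leq1\}}$. By Lemma~\ref{l.roughlow}, $\rho'\leq\rho$. Its moment $M_1'(t_2)$ is a constant $a\geq e^{-Ct_2^{3/4}}$. Because $3/4<4/5$, the exponential errors in Lemma~\ref{l.duhamel} are $o(a)$ as $t_2\to\infty$. Fix a large $t_2$. Then \eqref{e.supM} gives $[M'_1(t)]_t\leq Ca$, and \eqref{e.duhamel} gives $\sP_{t,t}M_1'(t)\geq a/2$ for all $t\geq t_2$. Finally, $M_1\geq M_1'$.
\end{proof}

\section{The pushed case: $\chi>1$}\label{s.pushed}

In both models, the upper bound forces $e^{\beta y}\rho$ to concentrate at the front.

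\begin{lemma}\label{l.conc}
If $\chi>1$ and \eqref{e.upper} holds with $\mu=\beta$, then $\av\rho\leq C\min\{e^{-y},e^{-\beta y/2}\}$ everywhere.
\end{lemma}
\begin{proof}
The bound by $Ce^{-\beta y/2}$ is Lemma~\ref{l.behind}. By (H2), $\av\rho$ solves \eqref{e.lin} on $\{y>L+1\}$. It is bounded on the boundary of this set, and it is compactly supported at $t=0$. Since $c>2$, we may assume $\dot R\geq2$. Then $e^{-y}$ is a supersolution of \eqref{e.lin}, and the maximum principle applies.
\end{proof}

\subsection{The kinesis model}

\begin{proof}[Proof of Theorem~\ref{t.pushed}(i), and of Theorem~\ref{t.main} for \eqref{e.K} with $\chi>1$]
Let $\lambda=1+\beta^2=\beta c$. The last identity in \eqref{e.V} gives $V\leq e^{\lambda t}G*\rho_{\rm in}$. Recall that $\beta\kappa=(d-1)/2$. For $y\geq0$ we have $r\geq\tau$, and so, by \eqref{e.kK},
\[
\av\rho\leq C\av V\leq Ce^{\beta c\tau}\tau^{-\frac{d-1}2}e^{-\beta r}=Ce^{-\beta y}.
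\]
This is \eqref{e.upper}. By Lemma~\ref{l.conc}, $\int V=\int\rho\leq Ce^{\lambda t/2}$. We may thus integrate the same identity against $e^{-\lambda t}$ over $(0,\infty)$, which gives \eqref{e.exact}.

Now let $|x|=R(T)$. Convolving \eqref{e.exact} with $\eta$ and using \eqref{e.kK}, we find
\[
\int_0^\infty e^{-\lambda(t-T)}\av\rho(t,x)\,dt\geq\frac1Ce^{\lambda T}k(x)\geq\frac1C.
\]
Since $\lambda<2\leq\dot R\leq c$, Lemma~\ref{l.conc} bounds the integrand by $Ce^{-|t-T|/C}$. A fixed portion of the integral therefore comes from $|t-T|\leq C$. This is \eqref{e.lower}, and Proposition~\ref{p.reduce} applies.
\end{proof}

\subsection{The taxis model}
Here $\beta\kappa=(d-1)(1-\beta/c)$, so \eqref{e.p} gives $p\asymp e^{\beta y}\rho\,\zeta$.

\begin{proof}[Proof of Theorem~\ref{t.main} for \eqref{e.T} with $\chi>1$]
The upper bound in Proposition~\ref{p.moment} gives $\av\rho\leq Ce^{-\beta y}$ for large $t$ and $|z|\leq t^{9/10}-1$. Larger $z$ and bounded $t$ are covered by Lemma~\ref{l.rough}. This proves \eqref{e.upper}.

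By Lemma~\ref{l.conc} and \eqref{e.harnack}, $p\leq Ce^{-|y|/C}$. The lower bound in Proposition~\ref{p.moment} reads
\[
\iint K_{(cT)^{-2}}(\omega,\omega')\,p(T,z,\omega')\,dz\,d\omega'\geq1/C.
\]
The region where $|y|\geq A$ or $\operatorname{dist}(\omega,\omega')\geq A/T$ contributes at most $Ce^{-A/C}$. Taking $A$ large, we find a point within bounded distance of $R(T)\omega$ where $p\geq1/C$, and hence $\rho\geq1/C$. With \eqref{e.harnack}, this is \eqref{e.lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.pushed}(ii)]
Repeat the derivation of \eqref{e.M} with $\varphi=f=1$ and a general $\nu$. The only new term is $\chi\int\alpha\rho\,(\nu\cdot\omega-1)\psi_r$. It is nonpositive, up to a contribution to $E$. Since Lemma~\ref{l.rough} holds for any $\nu$, the function $I=\int M_1\,d\omega$ satisfies
\[
\dot I\leq Ct^{-11/10}I+Ce^{-t^{4/5}/5}.
\]
Thus $I\asymp t^{1-d}\int e^{\beta y}\rho\zeta\,dx$ is bounded. The region $|z|\geq t^{9/10}$ is negligible by \eqref{e.rough}.
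\end{proof}

\section{The pushmi-pullyu case: $\chi=1$}\label{s.pp}

\subsection{The taxis model}
We now have $\beta=1$, $c=2$, and $\kappa=d/2$, so that
\[
p\asymp t^{-1/2}e^y\rho\,\zeta\qquad\text{and}\qquad\cB\varphi=\varphi_t+\varphi_{zz}+\Big(\alpha+\frac{d-1}r\Big)\varphi_z.
\]
The moment no longer concentrates at the front. It spreads over a distance $\sqrt t$, and we must show that a fraction of order $t^{-1/2}$ lies near $y=0$.

\begin{proof}[Proof of Theorem~\ref{t.main} for \eqref{e.T} with $\chi=1$]
\step{1}{A second moment.} On $[t_1,T]$, take $\varphi=\big((z-L_0)_+^2+2d(T-t)\big)/T$. By Lemma~\ref{l.rough}, $\alpha\varphi_z=0$. Since $(z-L_0)_+\leq r$, we get $\cB\varphi\leq0$. Hence \eqref{e.supM} yields
\begin{equation}\label{e.second}
\Big[\int p(T)\,(z-L_0)_+^2\,dz\Big]_T\leq CT.
\end{equation}

\step{2}{The upper bound.} In this step and the next, $t\in[T/2,T]$. We redefine $y=z+\frac d2\log T$, which changes it by a bounded amount. Let $\delta=1/(2d+2)$. By \eqref{e.rough}, $p\leq CT^{d+1}e^y$. We use this bound for $y\leq-(2d+2)\log T$ and Proposition~\ref{p.moment} elsewhere, and obtain
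\begin{equation}\label{e.crude}
\Big[\int_{y<0}p\,e^{-\delta y}\,dz\Big]_t\leq CT.
\end{equation}
For $\ell\geq\sqrt{6/\delta}$, set $h=T-t+\ell^2$ and $g=h^{-1/2}e^{-4/h}$, and define
\[
\varphi=\begin{cases}h^{-1/2}e^{-(y+4)^2/(4h)}&\text{if }y\geq0,\\[2pt]
g\,\big(1+\frac2{\delta h}(e^{-\delta y}-1)\big)&\text{if }y<0.\end{cases}
\]
This weight is $C^1$ and decreasing in $y$. For $y>0$ it solves $\varphi_t+\varphi_{zz}=0$, so $\cB\varphi\leq0$ there. For $y<0$,
\[
\varphi_t\leq g\Big(\frac1{2h}+\frac{3e^{-\delta y}}{\delta h^2}\Big)\leq\frac ghe^{-\delta y}\qquad\text{and}\qquad\varphi_{zz}+\varphi_z=-\frac{2(1-\delta)g}he^{-\delta y}\leq-\frac ghe^{-\delta y}.
\]
Hence $\cB\varphi\leq(1-\alpha)|\varphi_z|\leq2(1-\alpha)h^{-3/2}e^{-\delta y}$ for $y<0$, and
\[
\int p\,\cB\varphi\,dz\leq CT^{-1/2}h^{-3/2}\int_{y<0}e^{y/2}(1-\alpha)\rho\zeta\,dz.
\]
By (H1), the last integral has bounded cap averages after integration over a unit time interval. As $s$ ranges over such an interval, $\sigma(s,t)$ changes by a bounded factor, so the kernels of $\sP_{s,t}$ share one Gaussian upper bound. It follows that $J\leq CT^{-1/2}\sum_{j\geq1}j^{-3/2}$ on $[T/2,T]$. Also, $[M_\varphi(T/2)]_{T/2}\leq CT^{-1/2}$ by Proposition~\ref{p.moment} and \eqref{e.crude}. Thus \eqref{e.supM} gives $[M_\varphi(T)]_T\leq CT^{-1/2}$, uniformly in $\ell$.

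At time $T$, we have $\varphi\geq1/(C\ell)$ for $y\leq\ell$. For the smallest $\ell$, we also have $\varphi\geq e^{-\delta y}/C$ for $y\leq0$. Since $T$ is arbitrary, for all large $t$ and all $\ell\geq1$,
\begin{equation}\label{e.local}
\Big[\int_{y\leq\ell}p\,dz\Big]_t\leq\frac{C\ell}{\sqrt t}\qquad\text{and}\qquad\Big[\int_{y\leq0}p\,e^{-\delta y}\,dz\Big]_t\leq\frac C{\sqrt t}.
\end{equation}
We combine this with \eqref{e.harnack}, and with Lemma~\ref{l.rough} for $|z|\geq t^{9/10}-C$ or bounded $t$. This gives
\begin{equation}\label{e.ppupper}
e^y\rho\leq C(1+y)\ \text{ for }y\geq0,\qquad e^y\rho\leq Ce^{\delta y}\ \text{ for }y\leq0.
\end{equation}
In particular, \eqref{e.upper} holds.

\step{3}{The lower bound.} By (H2), $\alpha=0$ on $\{y\geq L\}$, with $L\geq0$ independent of $T$. Now let $h=T-t+1$ and
\[
\varphi=h^{-1/2}e^{-(y-L)_+^2/(4h)}.
\]
Then $\alpha\varphi_z=0$ and $\varphi_t+\varphi_{zz}\geq0$, so $\cB\varphi\geq-C/(Th)$. By Proposition~\ref{p.moment}, $J(T)\geq-CT^{-1}\log T$. Applying \eqref{e.local} with $\ell=L+j\sqrt h$, $j\geq1$, and summing against the Gaussian shows that $[M_\varphi(t)]_t\leq CT^{-1/2}$ on $[T/2,T]$.

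By Proposition~\ref{p.moment} and the semigroup property, $\sP_{T/2,T}M_1(T/2)\geq1/C$. By \eqref{e.second}, the region $z\geq L_0+A\sqrt T$ contributes at most $C/A^2$ to this quantity. Fix a large $A$. On the complement of that region, $\varphi(T/2)\geq T^{-1/2}/C$. Hence $\sP_{T/2,T}M_\varphi(T/2)\geq T^{-1/2}/C$, and \eqref{e.duhamel} yields
\[
\sqrt T\,\sP_{T,T}M_\varphi(T)\geq\frac1C-CT^{-1/2}\log T-CT^{-1/20}.
\]
By \eqref{e.ppupper}, $\sqrt T\,p\varphi\leq Ce^{-\delta|y|}$ at time $T$. We deduce \eqref{e.lower} exactly as in the pushed case.
\end{proof}

\subsection{The kinesis model}
We use two lemmas, which we state so that they also cover the pulled case. In both, $\chi\leq1$, so that $c=2$ and $\beta=1$. We write
\[
\kappa_0:=\kappa-\frac{d-1}2,\qquad\text{so that}\quad\kappa_0=\frac12\ \text{ if }\chi=1,\qquad\kappa_0=\frac32\ \text{ if }\chi<1.
\]

\begin{lemma}[Upper bound]\label{l.up}
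Let $j=0$ if $\chi=1$ and $j=3$ if $\chi<1$. Suppose that the kernel associated with some $\mu\in(0,1)$ satisfies $k\leq C(1+r)^{-\frac{d-1}2-j}e^{-r}$. Then $U\leq Ce^{-\mu y}$, and so \eqref{e.upper} holds.
\end{lemma}

\begin{lemma}[Lower bound]\label{l.low}
Let $u$ be a positive solution of \eqref{e.lin} on $\{t>0,\ y>L\}$, with $L\geq0$. If $\chi=1$, assume also that $u(1,x)\geq r^{-\frac{d-1}2}e^{-r}/C$ for large $r$. Then $u\geq1/C$ for large $t$ and $L+2\leq y\leq L+4$.
\end{lemma}

We first show how they imply the theorem.

\begin{proof}[Proof of Theorem~\ref{t.main} for \eqref{e.K} with $\chi=1$]
By \eqref{e.kK}, Lemma~\ref{l.up} applies with $\mu=1/2$. Thus $\av\rho\leq Ce^{-y/2}$ everywhere. By (H2) and \eqref{e.V}, $V$ solves \eqref{e.lin} on $\{y>L\}$. It is positive, and $V(1,\cdot)=G*\rho(1)\geq k/C$ for large $r$. Lemma~\ref{l.low} then gives
\[
\int G(x-x')\av\rho(T,x')\,dx'=\av V(T,x)\geq1/C\qquad\text{when }|x|=R(T)+L+3.
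\]
The integrand is at most $CG(x-x')e^{|x-x'|/2}$, which is integrable. A fixed portion of the integral therefore comes from $|x-x'|\leq C$. This is \eqref{e.lower}.
\end{proof}

\subsubsection{The barriers}
For radial functions,
\[
\Delta\big(r^{-\frac{d-1}2}f\big)=r^{-\frac{d-1}2}\Big(f_{rr}-\frac{(d-1)(d-3)}{4r^2}f\Big).
\]
Suppose that $f(t,r)\geq0$ is a supersolution (resp.\ subsolution) of $f_t=f_{rr}+f$. Then, on $\{r\geq\tau\}$,
\begin{equation}\label{e.lift}
e^{-d^2/\tau}r^{-\frac{d-1}2}f\qquad\big(\text{resp. }e^{d^2/\tau}r^{-\frac{d-1}2}f\big)
\end{equation}
is a supersolution (resp.\ subsolution) of \eqref{e.lin}. If $f=\tau^{\frac{d-1}2}e^{-y}w(t,y)$, then $f_t-f_{rr}-f$ has the sign of
\[
\cL w:=w_t-w_{yy}+\frac\kappa\tau w_y-\frac{\kappa_0}\tau w.
\]

\begin{proof}[Proof of Lemma~\ref{l.up}]
\step{1}{A supersolution ahead of the front.} We look for $w=yW(\tau,\xi)$, with $\xi=y/\sqrt\tau>0$ and $W>0$. Let $\Lambda=\partial_\xi^2+(\frac2\xi+\frac\xi2)\partial_\xi$. Dropping the positive term $\kappa W/y$, we find
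\[
\frac\tau y\cL w\geq\tau W_\tau-\Lambda W-\kappa_0W-\kappa\tau^{-1/2}|W_\xi|.
\]
Let $g_0=\xi^{-1}\int_0^\xi e^{-s^2/4}\,ds$ if $\chi=1$, and $g_0=e^{-\xi^2/4}$ if $\chi<1$. In both cases $-\Lambda g_0=\kappa_0g_0$. Let $g_1=(1+\xi^2)^{-\kappa_0-1/2}$, so that $|g_0'|+|g_1'|\leq Cg_1$. The ratio $-\Lambda g_1/g_1$ is bounded and tends to $\kappa_0+\frac12$ at infinity. Hence, for a large constant $A$,
\[
\tfrac A4g_0-\tfrac14g_1-\Lambda g_1-\kappa_0g_1\geq\tfrac18g_1.
\]
Take $W=(1-A\tau^{-1/4})g_0+\tau^{-1/4}g_1$. For large $t_0$, we have $A\tau^{-1/4}\leq1/2$ and
\[
\frac\tau y\cL w\geq\Big(\frac18\tau^{-1/4}-C\tau^{-1/2}\Big)g_1\geq0.
\]
Through \eqref{e.lift}, we obtain a positive supersolution $u^+$ of \eqref{e.lin} on $\{y>0\}$. It satisfies $u^+\leq Cye^{-y}$, and $u^+\geq1/C$ on $\{y=1\}$. At $t=0$ and for $y\geq1$, we have $w\geq y^{-j}/C$, and so $u^+\geq k/C$.

\step{2}{Gluing.} Choose $A_1$ so that $A_1u^+>1$ on $\{y=1\}$, and define the continuous function
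\[
\overline U=A_2\begin{cases}e^{-\mu y}&\text{if }y\leq1,\\ \min\{e^{-\mu y},A_1u^+\}&\text{if }y>1.\end{cases}
\]
Since $\mu<1$, the branch $e^{-\mu y}$ is active only for $y\leq y_1$, with $y_1$ independent of $t$ and $A_2$. By Lemma~\ref{l.U}, we can choose $A_2$ so that $\cQ(A_2e^{-\mu y})\geq\sup F$ for $y\leq y_1$, and $\overline U(0,\cdot)\geq U(0,\cdot)$.

Let $\eps>0$, and suppose that $U-\overline U-\eps e^{2t}$ is not always negative. Since $U$ decays at infinity, this function vanishes for a first time at some $(t,x)$. We have $x\neq0$, because $e^{-\mu r}$ has a concave corner there. If the active branch is $e^{-\mu y}$, then $\cQ(U-A_2e^{-\mu y})\geq\eps\,\cQ e^{2t}>0$ at $(t,x)$. This contradicts the second inequality in \eqref{e.U}. If it is $A_1u^+$, the same argument with $\partial_t-\Delta-1$ contradicts the first. Hence $U\leq\overline U\leq A_2e^{-\mu y}$.
\end{proof}

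\begin{proof}[Proof of Lemma~\ref{l.low}]
\step{1}{The diffusive scale.} Let $\tilde z=r-2\tau-L'$, with $L'>L$ large. Let $H(t,\tilde z)$ solve the heat equation for $t>1$ and $\tilde z>0$, with $H(t,0)=0$. As datum at $t=1$, take $\min\{\tilde z,1\}$ if $\chi=1$, and a nontrivial nonnegative bump supported in $(1,2)$ if $\chi<1$. By the reflection formula, $H\geq t^{1/2-\kappa_0}/C$ for large $t$ and $\sqrt t/2\leq\tilde z\leq2\sqrt t$.

The function $f=e^{-\tilde z}H$ solves $f_t=f_{rr}+f$. By \eqref{e.lift} and the maximum principle, $u\geq r^{-\frac{d-1}2}f/C$ on $\{t\geq1,\ \tilde z\geq0\}$. Since $e^{-\tilde z}\asymp\tau^\kappa e^{-y}$, we get, for large $t$,
\begin{equation}\label{e.far}
u\geq\sqrt t\,e^{-y}/C\qquad\text{on }\{y=\sqrt t\}.
\end{equation}

\step{2}{Back to the front.} Let $\tilde y=y-L-1$ and $w=\tilde y-1+e^{-\tilde y}$. For $\tilde y\geq0$,
\[
\cL w\leq-e^{-\tilde y}+\frac{\kappa-\kappa_0w}\tau.
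\]
The second term is nonpositive for $\tilde y\geq1+\kappa/\kappa_0$. For smaller $\tilde y$, it is dominated by the first once $t$ is large. Thus \eqref{e.lift} gives a subsolution $u^-\asymp e^{-y}w$ on $\{t\geq t_3,\ L+1\leq y\leq\sqrt t\}$, for some large $t_3$. It vanishes on $\{y=L+1\}$. A small multiple of $u^-$ lies below $u$ on $\{y=\sqrt t\}$ by \eqref{e.far}, and at $t=t_3$ by positivity. The maximum principle finishes the proof.
\end{proof}

\section{The pulled case: $\chi<1$}\label{s.pulled}

In this regime, the kernel can be chosen to decay strictly faster than $e^{-r}$. The direction of migration then plays no role.

\begin{proof}[Proof of Theorem~\ref{t.main} with $\chi<1$]
In the kinesis model, $k$ decays at the rate $1/\chi>1$. In the taxis model, choose $\mu<1$ with $\mu(2-\mu)>\chi$. We may then take $\gamma>1$ in \eqref{e.kT}. In both cases, Lemma~\ref{l.up} gives \eqref{e.upper}.

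By (H2), $\rho$ solves \eqref{e.lin} on $\{y>L\}$ for some $L\geq0$. By Lemma~\ref{l.transport}, $\av\rho>0$ for $t>0$, so the strong maximum principle shows that $\rho>0$ on this set. Lemma~\ref{l.low}, applied to $u=\rho$, gives \eqref{e.lower}. Proposition~\ref{p.reduce} completes the proof.
\end{proof}

\end{document}
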